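# Protected $4\pi n$ Josephson Effect in Kitaev Wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Kitaev wire whose weak link is side-coupled to a ladder of length $\ell$ with $n-1$ legs. The Josephson phase moves the bound states of the ladder towards the link and away from it once per cycle. For every $n\ge2$, we prove that the junction, started in its ground state, carries a dissipationless current of period $4\pi n$. The fundamental harmonic is bounded below independently of $n$. The period survives every sufficiently weak finite-range perturbation that conserves fermion parity, including disorder and interactions. The residual avoided crossing is exponentially small in $\ell$, while the required separation of energy scales grows only polynomially. Robust periods $8\pi,12\pi,16\pi,\ldots$ are thus possible without fractional charge, an additional symmetry, or an order parameter other than the pairing.

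## I. Introduction

The period of the Josephson current is widely used to diagnose the excitations of a junction. Majorana quasi-particles (MQPs) double it to $4\pi$ through a level crossing that fermion parity protects [1,2]. Longer periods require further crossings, and the central question is what keeps them from opening.

Laflamme, Budich, Zoller and Dalmonte found a dissipationless $8\pi$ effect in a Kitaev wire with one extra site [3]. Their additional crossing is tuned. An asymmetry, a level shift or an interaction opens it at first order, and the period returns to $4\pi$ at small bias. Periods up to $12\pi$ occur at special couplings in related models [4]. A train of MQPs gives periods $2\pi n$ at special voltages [5], and a strongly coupled Majorana box gives $6\pi$ [6].

Protected crossings have been obtained in three ways. Time reversal, or a hidden symmetry involving inversion, protects a period $8\pi$ [7,8]. Fractionalized two-dimensional matter protects longer periods, through parafermions [9] or through anyon condensation at the contacts [10]. Closest to our work, Chew, Mross and Alicea constructed pumping cycles for one-dimensional fermions that inherit parafermionic periods and are protected by locality and parity [11]. Their systems have a spontaneously chosen order parameter intertwined with the MQPs.

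Here we show that a quadratic lattice Hamiltonian with a single pair of MQPs suffices for any period $4\pi n$. The Andreev level of the MQPs meets a set of auxiliary levels twice per cycle. At one meeting the auxiliary states sit at the link, and the levels repel. At the other they are $\ell$ sites away, and the levels cross. The Josephson phase itself produces this motion, so a constant bias is the only drive. We prove the stability of the effect for the full interacting, time-dependent problem.

Two ingredients are borrowed. One is the transfer of an edge state along a Su–Schrieffer–Heeger chain [12]. The other is the permutation of levels by combining true and avoided crossings [13].

## II. Model and Results

### A. Model Hamiltonian

Fix $n\ge2$, and set $m=n-1$ and $\hbar=1$. The wire consists of spinless fermions $\psi_1,\ldots,\psi_N$ on a ring. Leg $\alpha=1,\ldots,m$ of the ladder has fermions $c_{x\alpha}$ ($0\le x\le\ell$) and $f_{x\alpha}$ ($0\le x<\ell$). Both $N$ and $\ell$ are even and at least 4. The Hamiltonian is $H(\Phi)=H_0+H_1+V$, with

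$$
\begin{aligned}
H_0={}&\Delta\sum_{j=1}^{N-1}\big(-\psi_j^\dagger\psi_{j+1}+\psi_j\psi_{j+1}+\text{h.c.}\big)\\
&+\Delta\sum_{\alpha}\sum_{x=0}^{\ell-1}\big[f_{x\alpha}^\dagger(u\,c_{x\alpha}^\dagger+w\,c_{x+1,\alpha}^\dagger)+\text{h.c.}\big]+\sum_\alpha\varepsilon_\alpha Q_\alpha,\\
H_1={}&t_Je^{i\Phi/2}\psi_N^\dagger\psi_1+\lambda\sum_\alpha\psi_N^\dagger c_{0\alpha}+\text{h.c.}
\end{aligned}\tag{1}
$$

Here $Q_\alpha=\sum_xc_{x\alpha}^\dagger c_{x\alpha}-\sum_xf_{x\alpha}^\dagger f_{x\alpha}$. The amplitudes

$$u=\tfrac12(1+ie^{i\Phi}),\qquad w=\tfrac12(1-ie^{i\Phi})$$

describe pairs supplied by both banks of the junction. In terms of a junction energy $E$, we choose

$$t_J=\sqrt2E,\qquad \varepsilon_\alpha=E+\alpha\sigma,\qquad \sigma=\eta E/m^2,\qquad \lambda=\eta\sigma/m,\tag{2}$$

where $\eta>0$ is a sufficiently small numerical constant.

To describe imperfections, we arrange the system as a line of cells. Cell $x\ge0$ contains all ladder sites with index $x$, and cell $-j$ contains the wire sites $j$ and $N+1-j$. We allow any

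$$V(\Phi)=\sum_XV_X(\Phi),$$

where $X$ runs over intervals of at most $r+1$ cells, with $r\ge1$. Each $V_X$ is Hermitian, even in the fermions of $X$, and a trigonometric polynomial in $\Phi/2$ of degree at most $2r$. This covers errors in every coupling of Eq. (1), random potentials, mixing of the legs, and interactions. The local and total strengths are

$$v=\max_X\sup_\Phi\|V_X\|,\qquad W=\sum_X\sup_\Phi\|V_X\|.$$

### B. Minimal model and main result

In $H_0$, the wire has quasi-particles of energy $2\Delta$ and two MQPs, $\gamma_L=-i(\psi_N-\psi_N^\dagger)$ and $\gamma_R=\psi_1+\psi_1^\dagger$.

Each leg has a mode $d_\alpha^\dagger=\sum_x\varphi_xc_{x\alpha}^\dagger$ of energy $\varepsilon_\alpha$. It commutes with the pairing when $\bar u\varphi_x+\bar w\varphi_{x+1}=0$. With $z=\Phi-3\pi/2$, the normalized solution is

$$\varphi_x\propto\big(i\cos\tfrac z2\big)^x\big(\sin\tfrac z2\big)^{\ell-x},\qquad\varphi_0\ge0.\tag{3}$$

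This mode sits at the link for $\Phi=\pi/2$ and at the far end for $\Phi=3\pi/2$.

The singular values of the bidiagonal pairing matrix give the remaining quasi-particle energies,

$$\Delta\Big[1+|\cos\Phi|\cos\frac{\pi k}{\ell+1}\Big]^{1/2}\pm\varepsilon_\alpha,\qquad k=1,\ldots,\ell.$$

They are at least $G-2E$, where $G=\Delta/\ell$.

Let $P_0(\Phi)$ project on the $2^n$ states without bulk quasi-particles. Define occupations $\nu_\alpha=d_\alpha^\dagger d_\alpha$ and $\nu_0=(1-i\gamma_L\gamma_R)/2$. Up to a scalar, the projection of $H_0+H_1$ is $h=D+h_c$, where

$$
\begin{aligned}
D&=\varepsilon_0(\Phi)\big(\nu_0-\tfrac12\big)+\sum_\alpha\varepsilon_\alpha\nu_\alpha,\qquad\varepsilon_0=t_J\cos\tfrac\Phi2,\\
h_c&=-\tfrac i2\lambda\varphi_0\,\gamma_L\sum_\alpha(d_\alpha+d_\alpha^\dagger),\qquad\|h_c\|\le\eta\sigma/2.
\end{aligned}\tag{4}
$$

The mechanism can be read off from Eq. (4). Let $\beta=1$ if the Andreev level is excited and $\beta=0$ otherwise. Thus $\beta=\nu_0$ for $\varepsilon_0>0$, and $\beta=1-\nu_0$ for $\varepsilon_0<0$. At $\Phi=0$, the occupations in order of increasing energy form the word $(\nu_1,\ldots,\nu_m,\beta)$. A cycle has three steps.

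1. Near $\Phi=\pi/2$, the level $|\varepsilon_0|$ descends through the $\varepsilon_\alpha$ while $\varphi_0\simeq1$. The levels repel, so the ordered word is preserved. Its first letter now belongs to the Andreev level.
2. At $\Phi=\pi$, the energy $\varepsilon_0$ changes sign, and $\beta$ is inverted.
3. Near $\Phi=3\pi/2$, the level rises again while $\varphi_0\simeq0$. It carries its letter to the end of the word.

One cycle therefore acts as a twisted shift register,

$$(\nu_1,\ldots,\nu_m,\beta)\ \longmapsto\ (\nu_2,\ldots,\nu_m,\beta,1-\nu_1).\tag{5}$$

The orbit of the ground state consists of the $2n$ *monotone* words $0\cdots01\cdots1$ and $1\cdots10\cdots0$. It closes when $\Phi$ has advanced by $4\pi n$.

The current through the weak link is $J=2\partial_\Phi H_1$, with $\|J\|=t_J$. Its projection is $2\varepsilon_0'(\nu_0-\frac12)$, which along the orbit equals

$$J_{\rm id}(\Phi)=(-1)^{k+\lfloor k/n\rfloor}\,\frac{t_J}2\sin\frac\Phi2,\qquad k=\Big\lfloor\frac{\Phi-\pi/2}{2\pi}\Big\rfloor.\tag{6}$$

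Our main result is that this period persists in the full model.

**Theorem.** *For every $n\ge2$ and $r\ge1$ there are constants $\delta>0$ and $C$, depending only on $n$ and $r$, with the following property. Suppose that*

$$v\le\delta E,\qquad \frac\Delta\ell\ge\frac{(E+W)^2}{\delta E}.\tag{7}$$

*Then there is a $4\pi n$-periodic function $J_*(\Phi)$ with*

$$\Big|\frac1{4\pi n}\int_0^{4\pi n}J_*(\Phi)\,e^{-i\Phi/2n}\,d\Phi\Big|\ge\frac E8.\tag{8}$$

*If the system starts in the ground state of $H(0)$ and $\Phi=\omega_J\tau$ with $\omega_J>0$, then for all $\tau\ge0$*

$$\big|\langle J\rangle_\tau-J_*(\omega_J\tau)\big|\le CE\Lambda^2(1+\omega_J\tau)\Big(\frac{\omega_J}E+\frac E{\omega_J}e^{-\ell/r}\Big),\qquad\Lambda=\frac{\ell\Delta}E.\tag{9}$$

By Eq. (8), $4\pi n$ is the smallest period of $J_*$.

To interpret the bounds, take $N=O(\ell)$ and let every local imperfection be a fixed fraction $\delta$ of $E$. Then Eq. (7) can be met with $\Delta/E=O(\ell^3)$, so that $\Lambda=O(\ell^4)$. The error per cycle is small throughout the exponentially wide window

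$$\Lambda^2e^{-\ell/r}\ll\omega_J/E\ll\Lambda^{-2}.$$

At $\omega_J=Ee^{-\ell/2r}$, the signal lasts for at least of order $\Lambda^{-2}e^{\ell/2r}$ cycles.

One can instead measure the imperfections against the largest coupling, through $\epsilon=v/\Delta$. Taking $W\le E$ and $\Delta=4\ell E/\delta$ allows $\ell\propto\epsilon^{-1/2}$. The unwanted gap, bounded in Eq. (13), is then at most $C\Delta e^{-c/\sqrt\epsilon}$ for some $c>0$. In Ref. [3] it is linear in the imperfection.

### C. Experimental realization

Equation (1) uses only hopping, energy offsets and proximity pairing. In cold atoms, the pairing can be induced by a molecular condensate [14], and dividing the condensate by a barrier supplies the running phase [3].

The ladder would lie along the barrier, where it overlaps both halves. The two terms in $u$ and $w$ are the pair amplitudes from these halves, with static relative phases $\pm\pi/2$. Equation (1) is written in the gauge where the ladder shares the phase of site $N$. The ladder also carries a parallel supercurrent, so $J$ should be measured locally at the link.

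We have not optimized the constants, and we make no claim that Eq. (7) is within present experimental reach.

## III. Time-dependent dynamics

We now prove the theorem. The *open window* consists of the phases within $\theta$ of $\pi/2$, and the *closed window* of those within $\theta$ of $3\pi/2$, both modulo $2\pi$.

The numerical constant $\theta\le1/50$ is fixed in Sec. III B. We then choose $\eta\le\theta/6$ small, and finally $\delta$. Constants $C,c>0$ depend only on $n$ and $r$, and the constants in $O(\eta)$ are numerical. We work in the fermion parity sector of the initial state.

### A. Many-body spectrum with imperfections

**Effective Hamiltonian.** Let $e_0(\Phi)$ be the vacuum energy of $H_0$, and set $\rho=(E+W)/G$. Equation (7) gives $\rho\le\delta$ and $(E+W)\rho\le\delta E$. Since $\|H_1+V\|\le2E+W$, the lowest $2^n$ levels of $H$ are separated from the rest by at least $G/2$. Their projector $P$ satisfies $\|P-P_0\|\le C\rho$.

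The direct rotation [15,16]

$$T_\Phi=PP_0(P_0PP_0)^{-1/2}$$

maps the range of $P_0$ isometrically onto that of $P$. We have $P_0PP_0=P_0-P_0(P-P_0)^2P_0$ and

$$P_0(H-e_0)PP_0=P_0(H-e_0)P_0\,PP_0+P_0(H_1+V)(1-P_0)PP_0.$$

Hence $T_\Phi^\dagger HT_\Phi$ differs from $P_0HP_0$ by at most $C(E+W)\rho\le C\delta E$.

Although $V$ is extensive, its effect within this band is not. Expand $V_X$ in Majorana monomials. Their number is bounded by $C$, and their coefficients by $v$. Split each Majorana operator into a bulk part and a part built from $\gamma_L,\gamma_R,d_\alpha,d_\alpha^\dagger$. The latter part has norm at most $|\varphi_x|$ in cell $x\ge0$, at most 1 in cell $-1$, and vanishes elsewhere.

Between two factors $P_0$, terms with no low-energy factor are scalars. Terms with an odd number of such factors vanish. Each remaining term has at least two, so its norm is at most $v\sum_{x\in X}|\varphi_x|^2$, where we set $\varphi_{-1}=1$ and $\varphi_x=0$ for $x<-1$. By normalization, the sum over all terms and all $X$ is at most $Cv$. Therefore

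$$\big\|T_\Phi^\dagger HT_\Phi-h(\Phi)-\text{scalar}\big\|\le C\delta E\tag{10}$$

for all $\Phi$, uniformly in $\ell$ and $N$.

**Isolation of the orbit.** On the orbit of Eq. (5), the ladder word $(\nu_1,\ldots,\nu_m)$ is always monotone. We use this fact together with $\sum_\alpha(\varepsilon_\alpha-E)\le\eta E$.

*(a) At every $\Phi$, such a state is separated by at least $\sigma$ from all other eigenstates of $D$ with the same $\nu_0$.*

At fixed particle number, a monotone word has the lowest or the highest energy, with margin $\sigma$. Any other particle number allowed by parity differs by at least two, which changes the energy by at least $(2-\eta)E$.

*(b) Outside the interiors of the windows, it is also separated by at least $\sigma$ from the states with opposite $\nu_0$.*

Their ladder particle number differs by an odd integer. Since $|\varepsilon_0|=E\sqrt{1+\cos\Phi}$, the energy difference is at least

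$$\big||\varepsilon_0|-E\big|-\eta E\ge(\theta/3-\eta)E\ge\sigma.$$

*(c) In the open window, an eigenstate of $h$ with a monotone quasi-particle word is separated from all others by at least $cE$.*

Write $d_\alpha=(p_\alpha+iq_\alpha)/2$ with Majorana operators $p_\alpha,q_\alpha$. Up to a constant,

$$h=\frac i2\Big[\varepsilon_0\gamma_R\gamma_L+\sum_\alpha\big(\lambda\varphi_0\,p_\alpha\gamma_L+\varepsilon_\alpha p_\alpha q_\alpha\big)\Big].$$

The squared quasi-particle energies are thus the eigenvalues of

$$\operatorname{diag}(0,\varepsilon_1^2,\ldots,\varepsilon_m^2)+\mathbf b\mathbf b^T,\qquad\mathbf b=(\varepsilon_0,\lambda\varphi_0,\ldots,\lambda\varphi_0)^T.$$

Equation (3) gives $\varphi_0\ge1/2$ in this window. The diagonal entries are distinct and no component of $\mathbf b$ vanishes. The eigenvalues therefore strictly interlace the diagonal entries and are simple.

The deviations of the $n$ energies from $E$ sum in absolute value to at most $(\theta+\eta)E+n\sqrt m\,\lambda<E/2$. The argument of (a) now shows that a monotone word labels a nondegenerate level. Its gap depends continuously on $(\Phi,\varphi_0)$, which ranges over a compact set independent of $\ell$. This proves (c).

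At either edge of the open window, the quasi-particle energies remain distinct as $\lambda\to0$. The level in (c) therefore connects to the eigenstate of $D$ with the same ordered word. This justifies step 1 of the cycle.

Now choose $\delta$ so that the error in Eq. (10) is at most $\eta/2$ times each of the gaps in (a)–(c), and so that $\|T_\Phi-P_0\|\le\eta$. Between consecutive closed windows, $H$ then has a smooth eigenvector $\Psi(\Phi)$ that follows the orbit, with a gap of at least $cE$. Outside the open window, it lies within $O(\eta)$ of the corresponding eigenstate of $D$. At $\Phi=0$ it is the ground state, because the empty state lies at least $E$ below every other eigenstate of $D$.

### B. Protection of the crossing

In the closed window, states with opposite $\nu_0$ become resonant. We show that they are coupled only at order $\ell/r$ of a convergent expansion. Let $z$ denote the distance of $\Phi$ from the center of the window, and consider

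$$H(z,s)=H_0+s(H_1+V)$$

for complex $z$ and $s$. Here $\bar u$ and $\bar w$ are continued analytically from real $z$.

**Counting orders.** At $z=s=0$ we have $u=1$ and $w=0$. Each ladder cell $x<\ell$ is then decoupled and has a unique ground state of even parity, while the modes $d_\alpha$ occupy cell $\ell$. Write $P_*$ for $P_0$ at this point. Let $\Pi_x$ be the fermion parity of the cells $x,\ldots,\ell$, and define

$$\mathcal N=\sum_{x=0}^\ell\frac{1-\Pi_x}2.$$

On the range of $P_*$, every $\Pi_x$ equals $(-1)^{\nu_1+\cdots+\nu_m}$. At fixed total parity, the two values of $\nu_0$ therefore define two blocks, with $\mathcal N=0$ and $\mathcal N=\ell+1$.

We say that an operator has *degree* at most $j$ if it changes $\mathcal N$ by at most $j$. An even operator on $j+1$ consecutive cells has degree at most $j$, because it commutes with all but at most $j$ of the $\Pi_x$.

Call a power series *graded* if the coefficient of $z^as^b$ has degree at most $r(a+b)$. Sums and products of graded series are graded. The Hamiltonian $H(z,s)$ is graded, since $H(0,0)$ commutes with every $\Pi_x$. A graded series cannot connect the two blocks at total order below $(\ell+1)/r$.

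**Convergence.** The $z$-dependent part of $H_0$ has norm of order $\ell\Delta|z|$. To obtain a radius of convergence independent of $\ell$, we first treat this part at the single-particle level.

After a particle-hole transformation of the $f$ sites, the pairing on each leg becomes a hopping matrix $\mathsf k(z)$. The matrix $\mathsf k(0)$ is diagonal in the cell index and has eigenvalues $0,\pm\Delta$. Moreover,

$$\|\mathsf k(z)-\mathsf k(0)\|\le\Delta(e^{|z|}-1).$$

The Riesz projectors $\mathsf p_\mu(z)$, $\mu=0,\pm$, onto these three groups of eigenvalues are therefore analytic and bounded on a disc independent of $\ell$.

We use Kato's transformation function [15, Sec. II.4]. The solution of

$$M'=\mathsf aM,\qquad\mathsf a=\sum_\mu\mathsf p_\mu'\mathsf p_\mu,\qquad M(0)=1\tag{11}$$

satisfies $M\mathsf p_\mu(0)M^{-1}=\mathsf p_\mu(z)$ and is unitary for real $z$. Choose a numerical radius $R\le1$ such that, for $|z|\le R$,

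$$\|M^{\pm1}\|\le2,\qquad\|M^{-1}\mathsf kM-\mathsf k(0)\|\le\Delta/2.$$

We set $\theta=\min(R/2e,1/50)$.

Let $S(z)$ be the second quantization of $M(z)$ on all legs. The resolvent expansion shows that the $z^j$ coefficient of $\mathsf p_\mu$ hops over at most $j$ cells. That of $\mathsf a$ thus hops over at most $j+1$. By induction in the second-quantized Eq. (11), $S$ is graded, and hence so is $S^{-1}$. It follows that

$$\hat H(z,s)=S^{-1}H(z,s)S-e_0(z)$$

is graded, where $e_0(z)=m\operatorname{tr}(\mathsf k\mathsf p_-)-(N-1)\Delta$.

The matrix $M^{-1}\mathsf kM$ commutes with each $\mathsf p_\mu(0)$. It vanishes on the range of $\mathsf p_0(0)$, by Eq. (3) and analyticity. Hence $\hat H(z,0)$ commutes with $P_*$ and has norm at most $2mE\le\Delta/16$ on its range. On the complement, each bulk quasi-particle contributes at least $\Delta/2-2E\ge\Delta/4$ to the Hermitian part. The resolvent of $\hat H(z,0)$ on the circle of radius $\Delta/8$ is therefore bounded by $16/\Delta$.

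Conjugation by $S$ maps each creation or annihilation operator to a linear combination of such operators with norm at most 2. It increases the norm of a local term by at most a factor $C$. The bounded trigonometric degree of $V_X$ controls its continuation to complex $z$. For $|z|\le R$ and $|s|\le e$, we obtain

$$\|\hat H(z,s)-\hat H(z,0)\|\le C(E+W)\le C\delta\Delta.$$

The Neumann series for the resolvent thus converges on the circle. The associated projector $\hat P(z,s)$ is analytic, graded, and within $C\delta$ of $P_*$.

**Exponential bound.** On the range of $P_*$, set $F=P_*\hat PP_*$ and define

$$
\begin{aligned}
\hat T&=\hat PP_*F^{-1/2},&\hat T^\sharp&=F^{-1/2}P_*\hat P,\\
K&=\hat T^\sharp\hat H\hat T,&\mathcal A&=\hat T^\sharp\big(S^{-1}S'\,\hat T+\partial_z\hat T\big).
\end{aligned}\tag{12}
$$

The binomial series shows that $F^{-1/2}$ is graded. Hence $K$ and $z\mathcal A$ are graded.

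The contour representation of $\hat H\hat P$ gives $\|K\|\le C\Delta$. The operator $S^{-1}S'$ is the second quantization of a bounded matrix of dimension $m(2\ell+1)$. Together with Cauchy's estimate, this gives $\|\mathcal A\|\le C\ell$ for $|z|\le R/2$.

Let the subscripts d and o denote the block-diagonal and off-diagonal parts, and fix a real $z$ with $|z|\le\theta$. The function $\zeta\mapsto K_{\rm o}(\zeta z,\zeta)$ is analytic for $|\zeta|\le e$ and has a zero of order at least $\ell/r$ at the origin. For $\mathcal A_{\rm o}$, the order is at least $\ell/r-1$. The Schwarz lemma at $\zeta=1$ yields

$$\|K_{\rm o}\|\le C\Delta e^{-\ell/r},\qquad\|\mathcal A_{\rm o}\|\le C\ell e^{-\ell/r}.\tag{13}$$

For real $z$ and $s=1$, the map $T=S\hat T=T_\Phi SP_*$ is an isometry onto the exact low-energy band. We have $K=T^\dagger(H-e_0)T$ and $\mathcal A=T^\dagger T'$. Equation (13) therefore bounds both the static and the nonadiabatic coupling between the crossing states.

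The unitary $S$ fixes the MQPs and takes $c_{\ell\alpha}$ to $d_\alpha$ up to a phase. By Eq. (10), $K_{\rm d}$ is within $\eta\sigma$ of $D$, up to a scalar. By (a), it has a smooth eigenvector $\xi$ within $O(\eta)$ of the state on the orbit, with a gap of at least $\sigma/2$ inside its block. In the closed window we define $\Psi=T\xi$, and let $\mathcal E$ be the corresponding eigenvalue plus $e_0$.

At the edges of the window, $T\xi$ has overlap at least $1/2$ with the isolated eigenvector of Sec. III A. It also satisfies $\|(H-\mathcal E)T\xi\|\le\|K_{\rm o}\|$. The two vectors therefore agree, up to a phase, within $C\|K_{\rm o}\|/E$.

This completes the construction of $\Psi(\Phi)$. The Hamiltonian has period $4\pi$, and the word returns after $2n$ cycles. Hence $\Psi$ is $4\pi n$-periodic up to a phase, and so is

$$J_*=\langle\Psi|J|\Psi\rangle.$$

### C. Transport dynamics and $4\pi n$ Josephson effect

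We adapt the standard adiabatic argument [17] to approximate eigenvectors. Suppose that, on an interval of length at most $2\pi$, a vector $\chi(\Phi)$ satisfies

$$\|(H-\mathcal E)\Psi\|\le\epsilon_1,\qquad\|(H-\mathcal E)\chi-\Psi'\|\le\epsilon_2,\qquad\|\chi\|,\|\chi'\|\le B.$$

Apply $i\omega_J\partial_\Phi-H$ to the trial state

$$e^{-i\int\mathcal E\,d\Phi/\omega_J}(\Psi+i\omega_J\chi).$$

The result has norm at most $\epsilon_1+\omega_J\epsilon_2+\omega_J^2B$. By Duhamel's formula, the exact evolution transports $\Psi$ along the interval, up to a phase, with error at most

$$2\pi\big(\epsilon_1/\omega_J+\epsilon_2+\omega_JB\big)+2\omega_JB.\tag{14}$$

On each interval we choose the phase of $\Psi$ so that $\langle\Psi|\Psi'\rangle=0$.

*Between closed windows,* $\Psi$ is an exact eigenvector with eigenvalue $\mathcal E$. Take $\chi=(H-\mathcal E)^{-1}\Psi'$, using the reduced resolvent, so that $\epsilon_1=\epsilon_2=0$. The gap is at least $cE$, and $\|H'\|,\|H''\|\le C\Lambda E$. Differentiating the eigenvalue equation gives $\|\Psi'\|\le C\Lambda$ and $\|\Psi''\|\le C\Lambda^2$. Hence $B\le C\Lambda^2/E$.

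*In a closed window,* we have $\Psi'=(1-P)T'\xi+T(\xi'+\mathcal A\xi)$. Let $\mathcal R$ be the reduced resolvent of $K_{\rm d}$ in the block of $\xi$, and take

$$\chi=(H-\mathcal E)^{-1}(1-P)T'\xi+T\mathcal R(\xi'+\mathcal A_{\rm d}\xi).$$

The vector $\xi'+\mathcal A_{\rm d}\xi$ lies in that block and is orthogonal to $\xi$. Consequently,

$$(H-\mathcal E)\chi-\Psi'=TK_{\rm o}\mathcal R(\xi'+\mathcal A_{\rm d}\xi)-T\mathcal A_{\rm o}\xi.$$

Equation (11) and Cauchy's estimates give $\|T'\|\le C\ell$, $\|T''\|\le C\ell^2$ and $\|K'\|,\|K''\|\le C\Delta$. Both resolvents in $\chi$ are bounded by $C/E$, and their derivatives by $C\Lambda/E$. With Eq. (13), we find

$$\epsilon_1\le C\Delta e^{-\ell/r},\qquad\epsilon_2\le C\Lambda^2e^{-\ell/r},\qquad B\le C\Lambda^2/E.$$

By unitarity, the errors of successive intervals add, together with the mismatches at their edges. There are at most $C(1+\omega_J\tau)$ such contributions up to time $\tau$. For $\omega_J\le E$, the distance of the state from $\Psi(\omega_J\tau)$, up to a phase, is therefore at most

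$$C\Lambda^2(1+\omega_J\tau)\Big(\frac{\omega_J}E+\frac E{\omega_J}e^{-\ell/r}\Big).$$

Since $\|J\|=\sqrt2E$, Eq. (9) follows. For $\omega_J>E$ it holds trivially. The state stays in the subgap band to the same accuracy, which is the sense in which the effect is dissipationless.

**Size of the signal.** It remains to prove Eq. (8). Write $\Phi=(2k+1)\pi+y$ with $-\pi/2<y<3\pi/2$. Equation (6) becomes

$$J_{\rm id}=(-1)^{\lfloor k/n\rfloor}\frac{t_J}2\cos\frac y2.$$

Summing over $k=0,\ldots,2n-1$, its Fourier coefficient at frequency $1/2n$ has modulus

$$\frac{t_J}{4\pi n\sin(\pi/2n)}\Big|\int_{-\pi/2}^{3\pi/2}\cos\frac y2\;e^{-iy/2n}\,dy\Big|.$$

On this interval, $\cos(y/2)\,[\cos(y/2n)-\cos(\pi/2n)]\ge0$, since both factors change sign only at $y=\pi$. The real part of the integral is thus at least $2\sqrt2\cos(\pi/2n)$. The coefficient is therefore at least

$$\frac E{\pi n}\cot\frac\pi{2n}\ge\frac E{2\pi}\qquad(n\ge2).$$

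Outside the open windows, $|J_*-J_{\rm id}|=O(\eta)E$. These windows occupy a fraction $\theta/\pi$ of the cycle, and inside them the difference is at most $2t_J$. The coefficient of $J_*$ is then at least

$$E\Big[\frac1{2\pi}-\frac{2\sqrt2}{50\pi}-O(\eta)\Big]\ge\frac E8$$

for small $\eta$. This proves the theorem. $\square$

### D. Dissipation

The protection concerns Hamiltonian imperfections. Like the ordinary $4\pi$ effect, the $4\pi n$ effect is not protected against particle loss, which can change a letter of the word.

Consider Lindblad operators of norm at most one, describing loss or dephasing, with total rate $\Gamma$. The dissipator has norm at most $2\Gamma$ with respect to the trace norm. Duhamel's formula then adds at most $2t_J\Gamma\tau$ to the right-hand side of Eq. (9). A full period remains visible if, in addition, $\Gamma\ll\omega_J/n$.

## IV. Conclusions and outlook

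We have replaced the tuned $8\pi$ effect of Ref. [3] by a $4\pi n$ effect, for every $n\ge2$, that is stable against arbitrary weak local imperfections. Fermion parity protects the crossing at zero energy, and spatial separation protects the remaining ones. The MQPs supply the inversion in Eq. (5). Without it, the ground state would be a fixed point of the cycle.

A period such as $12\pi$ is therefore not by itself evidence for parafermions, even if it is insensitive to weak disorder and persists at very small bias. This is consistent with the criterion of Ref. [10], which concerns gapped barriers without localized zero modes. Our junction has subgap states, and it lacks the immunity to quasi-particle poisoning found there.

The exponential protection has a polynomial cost, since $\Delta/E$ must grow with $\ell$ according to Eq. (7). Whether a local quadratic junction can achieve it at a fixed ratio of energy scales remains open.
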